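\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\ep{\varepsilon}
\def\co{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cE{{\mathcal E}}
\def\cW{{\mathcal W}}
\def\cN{{\mathcal N}}
\def\op{{\rm Op}}
\def\tr{{\rm tr}\,}
\def\diag{{\rm diag}\,}
\def\im{{\mathsf{Im}}\,}

\begin{document}

\title[Stably ill posed hyperbolic systems]{Stably ill posed Cauchy problem for hyperbolic systems with multiple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

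\begin{abstract}
Every scalar hyperbolic operator is a limit of operators with well posed Cauchy problem. We prove that this fails for first order systems. For all $N\geq 3$ and $n\geq 2$ there is a real hyperbolic $N\times N$ system in $n$ space variables such that every real hyperbolic system $C^1$ close to it is ill posed for every lower order term. The same holds for complex systems if $n\geq 3$. We show also that Jordan blocks of any size can survive all hyperbolic perturbations. Hence for constant coefficients there is no Gevrey class of order greater than one in which well posed systems of all sizes are dense.
\end{abstract}

\subjclass[2020]{Primary 35L45, Secondary 35L40, 15A22}
\keywords{Cauchy Problem, Strongly Hyperbolic Systems, Triple Characteristics, Hyperbolic Perturbations}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open neighborhood of the origin in $\R^{1+n}$. We consider in $\Omega$ a first order system
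\[
P=L-B(t,x),\qquad L=D_t-\sum_{j=1}^nA_j(t,x)D_{x_j},\qquad D=-i\partial,
\]
with smooth $N\times N$ matrix coefficients. The entries of $A_j$ lie in $\K$, where $\K=\R$ or $\K=\C$, and those of $B$ are complex. With $z=(t,x)$, $\zeta=(\tau,\xi)$ the principal symbol is
\[
L(z,\zeta)=\tau I-A(z,\xi),\qquad A(z,\xi)=\sum_{j=1}^nA_j(z)\xi_j.
\]
The system is {\it hyperbolic} if $A(z,\xi)$ has only real eigenvalues for $(z,\xi)\in\Omega\times\R^n$. For fixed $N,n,\K$ we denote by $\cH$ the set of all hyperbolic $L$, and we set
\[
\|L-L'\|_m=\max_{j,\ |\alpha|\leq m}\ \sup_{\Omega}|\partial_z^{\alpha}(A_j-A_j')|.
\]
We say that the Cauchy problem for $P$ is {\it solvable at} $z_0=(t_0,x_0)$ if for every $f\in C^{\infty}(\R^{1+n})$ vanishing for $t\leq t_0$ the equation $Pu=f$ has, in some neighborhood of $z_0$, a distribution solution vanishing for $t<t_0$. No uniqueness is required. If the Cauchy problem is $C^{\infty}$ well posed in $\Omega$, the initial time being allowed to vary as usual, then it is solvable at every point. One calls $L$ {\it strongly hyperbolic} if the problem is well posed for every $B$.

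For scalar operators strong hyperbolicity is now understood. Ivrii and Petkov \cite{IP} proved that it implies effective hyperbolicity. The converse, conjectured by Ivrii, was obtained in the 1980s for double characteristics. For triple characteristics it was proved under additional conditions by Bernardi, Bove and Petkov \cite{BBP} and by Nishitani and Petkov \cite{NP}, and in general by Nishitani \cite{N3}, where the history can be found. Moreover, by a theorem of Nuij \cite{Nu}, every scalar hyperbolic operator is a limit of strictly hyperbolic ones. Thus in the scalar case ill-posedness always disappears after an arbitrarily small change of the principal part. The question studied here is whether this remains true for systems.\\

Strictly hyperbolic systems are in general not dense (see \cite{J}, \cite{L}, \cite{FRS}). This by itself is no obstruction to well-posedness, as symmetric systems show. The non-removable multiple characteristics which have been analyzed in this connection are the {\it nondegenerate} ones of H\"ormander \cite{H2} and Nishitani \cite[Chapter 4]{N1}. A system with analytic coefficients having only such multiple characteristics is strongly hyperbolic \cite{N1}. One could therefore hope that strongly hyperbolic systems are dense in $\cH$. In the opposite direction, M\'etivier \cite{M} found a uniformly diagonalizable $3\times3$ system with ill posed Cauchy problem (see also \cite[Section 3]{N2}). This result concerns an explicit family of operators. As far as we know, no system was known whose ill-posedness survives all hyperbolic perturbations.\\

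Our main result, Theorem \ref{thm:1}, gives such systems. {\it For $N\geq3$ and $n\geq2$ $(n\geq 3$ if $\K=\C)$ there is a nonempty subset of $\cH$, open in the $C^1$ topology, in which the Cauchy problem for $L-B$ is ill posed for every $L$ and every $B$.} For $n\geq5$ ($n\geq 7$ if $\K=\C$) the set can be chosen so that the problem is solvable at no point of $\Omega$. No Levi condition can restore well-posedness for these systems. In Theorem \ref{thm:2} we show that, for large $n$, Jordan blocks of size $\lceil N/3\rceil$ can be stable in the $C^0$ topology. In particular, strongly hyperbolic systems are not dense even among hyperbolic systems with constant coefficients. Recall that by Bronshtein's theorem \cite{B} a hyperbolic system with Gevrey coefficients is well posed in the Gevrey classes of order less than $1+1/(N-1)$. Theorem \ref{thm:2} shows that, even for generic constant coefficient systems, this bound cannot be raised above $1+3/(N-3)$.

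The smallest instances of the two theorems are the following.

\begin{exa}\label{exa:1}
Let $\K=\R$, $N=3$, $n=2$ and
\[
A(t,x,\xi)=\begin{pmatrix}(x_2-t^2)\xi_2&\xi_1+x_1\xi_2&x_1\xi_2-\xi_1\\ \xi_1&0&0\\ x_1\xi_2&0&0\end{pmatrix}.
\]
Then $\det L=\tau\big(\tau^2-(x_2-t^2)\xi_2\tau-\xi_1^2-x_1^2\xi_2^2\big)$, and $A$ is uniformly diagonalizable. Every real hyperbolic system $C^1$ close to this one has a curve of triple characteristics. At some point of this curve the Cauchy problem is not solvable, whatever the lower order term is.
\end{exa}

\begin{exa}\label{exa:2}
Let $\K=\R$, $N=4$, $n=7$ and
\[
A(\xi)=\begin{pmatrix}\xi_1&\xi_2+\xi_3&\xi_3-\xi_2&0\\ \xi_2&0&0&0\\ \xi_3&0&0&0\\ \xi_4&\xi_5&\xi_6&\xi_7\end{pmatrix}.
\]
The symbol of every real hyperbolic system with constant coefficients close to this one is non-diagonalizable for some $\xi$. None of these systems is strongly hyperbolic.
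\end{exa}

\begin{rem}
If its upper left entry is deleted, the matrix in Example \ref{exa:1} becomes, up to linear changes of variables and unknowns, one of M\'etivier's matrices. The mechanism of instability, a harmonic oscillator shifted by a non-real constant, is due to him \cite{M}. Uniformly diagonalizable spaces of $3\times3$ matrices, including non-symmetrizable ones, were studied by Oshime \cite{O1}, \cite{O2}. The new point is that with the additional entry the matrices $L(z,\zeta)$ fill a {\it maximal} linear space of matrices with real eigenvalues, and that maximality prevents any hyperbolic perturbation from removing the triple characteristic.
\end{rem}

We do not treat the cases $N=2$, $n=1$, or $n=2$ with $\K=\C$. In Section 2 we prove a general persistence result (Proposition \ref{pro:pers}) and construct the maximal spaces which we need. In Section 3 we show that the non-real eigenvalue of the localized operator is stable, although this operator is not elliptic. Section 4 contains a criterion of non-solvability, and the main theorems are proved in Section 5.

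\section{Maximal hyperbolic spaces}

We regard the space $M_m$ of $m\times m$ matrices over $\K$ as a real Euclidean space. A real subspace $W\subset M_m$ is called {\it hyperbolic} if all its elements have only real eigenvalues. It is called {\it maximal} if, in addition, it is contained in no larger hyperbolic subspace of $M_m$. A maximal space contains $I$, and a limit of hyperbolic spaces is hyperbolic. We denote by $\pi$ the orthogonal projection onto $W$.

\begin{lem}\label{lem:span}
Let $W$ be maximal with basis $X_1,\ldots,X_d$. If a hyperbolic space contains matrices sufficiently close to $X_1,\ldots,X_d$, then it is spanned by them.
\end{lem}

\begin{proof}
Otherwise there are hyperbolic spaces $W_j$ of dimension greater than $d$ containing matrices which converge to $X_1,\ldots,X_d$. Each $W_j$ contains a unit vector orthogonal to $W$. If $A$ is a limit point of these vectors, then $W+\R A$ is hyperbolic, which is impossible.
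\end{proof}

\begin{prop}\label{pro:pers}
Let $W$ be maximal and let ${\mathcal B}=\{X\in W:|X|\leq r_0\}$, $r_0>0$. There is $\delta_0>0$ with the following property. Let $F\in C^1({\mathcal B};M_m)$ have only real eigenvalues at every point, and let
\[
|F(X)-X|+|dF(X)-{\rm id}|\leq\delta\leq\delta_0,\qquad X\in{\mathcal B}.
\]
Then $\pi F$ has exactly one zero $X_F$. It depends continuously on $F$ and satisfies $|X_F|\leq\delta$ and $F(X_F)=0$.
\end{prop}

\begin{proof}
The map $X\mapsto X-\pi F(X)$ is a contraction of ${\mathcal B}$ into the ball of radius $\delta$. This gives all assertions except the last one.

For every unit vector $A\perp W$ the space $W+\R A$ is not hyperbolic, so $A+X$ has a non-real eigenvalue for some $X\in W$. By compactness there are $R,c>0$, independent of $A$, such that one can choose $|X|\leq R$ and every matrix within distance $c$ of $A+X$ has a non-real eigenvalue. Suppose that $F(X_F)\neq0$. Then $F(X_F)=\alpha A$ with a unit vector $A\perp W$ and $0<\alpha\leq\delta$. Take the corresponding $X$. If $(1+R)\delta_0\leq r_0$, then $X_F+\alpha X\in{\mathcal B}$ and
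\[
|\alpha^{-1}F(X_F+\alpha X)-A-X|\leq R\delta_0.
\]
For $R\delta_0<c$ this contradicts the reality of the eigenvalues of $F$.
\end{proof}

\begin{rem}\label{rem:herm}
Maximality is also necessary. If $W+\R A$ is hyperbolic and $A\notin W$, then $F(X)=X+\delta A$ has real eigenvalues and no zero. The Hermitian matrices in $M_m$ form a maximal space, since a nonzero skew-Hermitian matrix has a non-real eigenvalue. For this space Proposition \ref{pro:pers} gives back the persistence of nondegenerate characteristics (\cite{H2}, \cite{N1}).
\end{rem}

To find other maximal spaces we use the following lemma.

\begin{lem}\label{lem:schur}
Let $A=(A_{ij})_{i,j=1,2}$ be a block matrix and let $J=\diag(I,0)$. Assume that $A+wJ$ has only real eigenvalues for every $w\in\R$. Then $A_{11}$ and $A_{22}$ have only real eigenvalues, and
\[
\tr\big(A_{12}f(A_{22})A_{21}\big)\geq0,\qquad \tr\big(A_{21}g(A_{11})A_{12}\big)\geq0
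\]
for all polynomials $f$, $g$ which are nonnegative on the spectra of $A_{22}$, $A_{11}$ respectively.
\end{lem}

\begin{proof}
The assumption holds also with $I-J$ in place of $J$, so it suffices to treat $A_{22}$. If $m_1$ is the size of $A_{11}$, then $(-w)^{-m_1}\det(\tau-A-wJ)\to\det(\tau-A_{22})$ as $w\to\infty$. By Hurwitz's theorem $A_{22}$ has real eigenvalues. For non-real $\tau$ put
\[
\Theta(\tau)=\tau-A_{11}-A_{12}(\tau-A_{22})^{-1}A_{21}.
\]
Since $\det(\tau-A-wJ)=\det(\tau-A_{22})\det(\Theta(\tau)-w)$, the matrix $\Theta(\tau)$ has no real eigenvalue. We have $\Theta(\tau)=\tau+\co(1)$ at infinity, so by continuity the imaginary parts of its eigenvalues have the sign of $\im\tau$. The same is then true of the rational function $\tr\Theta(\tau)$. Hence its poles are simple, with negative residues. It remains to note that $\tr(A_{12}f(A_{22})A_{21})$ is the sum of the residues of $-f(\tau)\,\tr\Theta(\tau)$ at the eigenvalues of $A_{22}$.
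\end{proof}

From now on $k=\dim_{\R}\K$. For $Y=(q,p)\in\R^k\times\R^k$ define $b=b(Y)\in\K^2$ by
\[
b=(p_1,q_1)\quad\text{if }k=1,\qquad b=(p_1+iq_2,\ q_1+ip_2)\quad\text{if }k=2.
\]
This is an isometry of $\R^{2k}$ onto $\K^2$. Put $c(b)=(\bar b_1+b_2,\ \bar b_2-b_1)$, so that $b\cdot c(b)=|b|^2$, the dot denoting the bilinear product. Introduce
\[
E=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
M^0(Y)=\begin{pmatrix}0&b_1&b_2\\ \bar b_1+b_2&0&0\\ \bar b_2-b_1&0&0\end{pmatrix},
\]
\[
W_0=\{\sigma I-wE-M^0(Y):\ \sigma,w\in\R,\ Y\in\R^{2k}\}.
\]
For $b\neq0$ the vectors $(1,0,0)$, $(0,c(b))/|b|$, $(0,-b_2,b_1)/|b|$ are bounded and have determinant $1$. In this basis $wE+M^0(Y)$ becomes
\begin{equation}\label{eq:diag}
\begin{pmatrix}w&|Y|&0\\|Y|&0&0\\0&0&0\end{pmatrix}.
\end{equation}
Thus $W_0$ is hyperbolic and its elements are uniformly diagonalizable.

\begin{lem}\label{lem:max}
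The space $W_0$ is maximal in $M_3$.
\end{lem}

\begin{proof}
Let $W_0+\R A$ be hyperbolic. We apply Lemma \ref{lem:schur} with $J=E$. The diagonal blocks of $A$ have real eigenvalues. Subtracting an element of $W_0$, we may therefore assume that
\[
A=\begin{pmatrix}0&0\\ e&Z\end{pmatrix},
\]
where $e\in\K^2$ and $Z\in M_2$ has eigenvalues $\pm\mu$, $\mu\geq0$. The lemma applied to $A+M^0(Y)$ with $f=1$ gives $|b|^2+b\cdot e\geq0$ for all $b$, hence $e=0$. With $f(\tau)=\mu\pm\tau$ it gives
\begin{equation}\label{eq:pm}
b\cdot(\mu\pm Z)c(b)\geq0,\qquad b\in\K^2.
\end{equation}

Note that if $\phi,\psi:\K^2\to\K$ are real linear, $\phi$ is onto and $\phi\psi\geq0$, then $\psi=\kappa\bar\phi$ with $\kappa\geq0$. Indeed, moving $b$ along the kernel of $\phi$, one sees that $\psi$ vanishes on this kernel. So $\psi=\kappa\bar\phi+\kappa'\phi$. For $\K=\R$ we can take $\kappa'=0$, and for $\K=\C$ this is forced by the reality of $\phi\psi$.

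Each of the matrices $\mu\pm Z$ is singular and so has the form $u\,{}^tv$ with $u\neq0$. Taking $\phi=u\cdot b$ and $\psi=v\cdot c(b)$ in \eqref{eq:pm}, we get $(\mu\pm Z)c(b)=H_{\pm}\bar b$, where $H_{\pm}=\kappa uu^*$ is Hermitian and nonnegative. For real $b$ this reads
\[
(\mu\pm Z)\begin{pmatrix}1&1\\-1&1\end{pmatrix}=H_{\pm}.
\]
Since $H_++H_-$ is Hermitian, we must have $\mu=0$. Then $H_++H_-=0$, so that $H_{\pm}=0$ and $Z=0$.
\end{proof}

Next let $r=\lceil N/3\rceil$ and divide $N\times N$ matrices into blocks, the first $r-1$ diagonal blocks having size $3$. Denote by $V_N$ the space of all block upper triangular matrices in $M_N$ whose first $r-1$ diagonal blocks lie in $W_0$ and whose last diagonal block is Hermitian. Clearly $V_N$ is hyperbolic.

\begin{prop}\label{pro:rigid}
The space $V_N$ is maximal. If a hyperbolic space $V$ of the same dimension is sufficiently close to $V_N$, there is $g\in M_N$, tending to $I$ as $V\to V_N$, such that $g^{-1}Vg$ consists of block upper triangular matrices and contains all strictly block upper triangular matrices.
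\end{prop}

\begin{proof}
We use induction on $r$. The case $r=1$ follows from Remark \ref{rem:herm}. For $r\geq2$ split $\K^N=\K^3\oplus\K^{N-3}$, put $J=\diag(I,0)$, and denote by $W'=W_0\oplus V_{N-3}$ the block diagonal part of $V_N$ for this splitting. We identify an off-diagonal block with the $N\times N$ matrix having only this block. Then $V_N$ consists of the matrices $Z+C$, where $Z\in W'$ and $C$ is any upper right block.

Let $V_N+\R A$ be hyperbolic. By Lemma \ref{lem:schur} and the maximality of $W_0$ and $V_{N-3}$, the block diagonal part of $A$ lies in $W'$. So we may assume that only $A_{21}$ is nonzero. Then $\tr(CA_{21})\geq0$ for all $C$, whence $A=0$. Thus $V_N$ is maximal.

Now let hyperbolic spaces $V^j$ converge to $V_N$. Choose $J_j\in V^j$ with $J_j\to J$. After conjugation by matrices tending to $I$ we may assume that $J_j$ is block diagonal. Write $V^j$ as a graph over $V_N$,
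\[
V^j=\{Z+C+\gamma_j(Z)+\alpha_j(C)+\beta_j(Z)+\Phi_j(C)\}.
\]
The four maps are real linear and tend to $0$. The values of $\gamma_j,\alpha_j$ are block diagonal and orthogonal to $W'$, and those of $\beta_j,\Phi_j$ are lower left blocks. By the choice of $J_j$ we have $\beta_j(Z_j)=0$ for some $Z_j\to J$. We claim that
\[
\ep_j=|\alpha_j|+|\beta_j|+|\Phi_j|^{1/2}
\]
vanishes for large $j$. If not, we pass to a subsequence with $\ep_j>0$ and conjugate $V^j$ so that upper right blocks are multiplied by $\ep_j$ and lower left blocks by $\ep_j^{-1}$. This replaces $(\alpha_j,\beta_j,\Phi_j)$ by $(\alpha_j/\ep_j,\beta_j/\ep_j,\Phi_j/\ep_j^2)$ and leaves $\gamma_j$ unchanged. A subsequence then converges to a hyperbolic space
\[
\{Z+C+\alpha(C)+\beta(Z)+\Phi(C)\},\qquad (\alpha,\beta,\Phi)\neq0,\quad\beta(J)=0.
\]
This space contains $J$, so Lemma \ref{lem:schur} applies to all its elements. The maximality of $W_0$ and $V_{N-3}$ gives $\alpha=0$. Next, $\tr\big(C(\beta(Z)+\Phi(C))\big)\geq0$ for all $Z$ and $C$ gives $\beta=0$.

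Let $\Pi$ be a spectral projection of some $X\in W_0$. Lemma \ref{lem:schur} yields $\tr(\Phi(C)\Pi C)\geq0$ for all $C$. Replacing $C$ by $\Pi C'+\theta(I-\Pi)C$, we obtain
\[
\tr\big(\Phi(\Pi C')\Pi C'\big)+\theta\,\tr\big(\Phi((I-\Pi)C)\Pi C'\big)\geq0
\]
for all $C'$ and all $\theta\in\R$. Hence $\Phi((I-\Pi)C)\Pi=0$. In the same way $\Phi(\Pi C)(I-\Pi)=0$, and therefore $\Phi(\Pi C)=\Phi(C)\Pi$. Since $X$ is a real combination of its spectral projections,
\begin{equation}\label{eq:anti}
\Phi(XC)=\Phi(C)X,\qquad X\in W_0.
\end{equation}
Let $X_1$, $X_2$ be the matrices $M^0$ with $b=(1,0)$ and $b=(0,1)$. Then $EX_1X_2E=E$ and $EX_2X_1E=-E$, so \eqref{eq:anti} gives
\[
\Phi(EC)=\Phi(EX_1X_2EC)=\Phi(C)EX_2X_1E=-\Phi(EC).
\]
Thus $\Phi(EC)=0$, and by \eqref{eq:anti} also $\Phi(X_1EC)=\Phi(X_2EC)=0$. The ranges of $E$, $X_1E$, $X_2E$ span $\K^3$, so $\Phi=0$. This contradiction proves the claim.

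For large $j$ we now have $V^j=\{Z+\gamma_j(Z)+C\}$. By Lemma \ref{lem:span}, the upper left and the lower right blocks of the elements of $V^j$ form hyperbolic spaces $W_0^j$ and $V^j_{N-3}$, which have the dimensions of $W_0$ and $V_{N-3}$ and converge to them. Comparing dimensions, we get $\{Z+\gamma_j(Z)\}=W_0^j\oplus V^j_{N-3}$. It remains to apply the induction hypothesis to $V^j_{N-3}$.
\end{proof}

\section{Localized operator}

Let $M:\R^{2k}\to M_3$ be a linear map with hyperbolic range, close to $M^0$. We study the operator $\cM=M(y,D_y)$ in $L^2(\R^k;\C^3)$ with domain $\{u\in L^2:\cM u\in L^2\}$. Let $\chi\in C_0^{\infty}(\R^k)$, $\chi(0)=1$. The commutator of $\cM$ with $\chi(\delta y)\chi(\delta D_y)$ has norm $\co(\delta)$, so the Schwartz space $\cS$ is a core for $\cM$. Hence $\cM^*$ is the operator associated in the same way with $M(Y)^*$. Put $H=|D_y|^2+|y|^2$ and recall that $H^{-1/2}$ is compact.

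\begin{lem}\label{lem:est}
There is $C>0$ such that for all such $M$ sufficiently close to $M^0$, all $\mu\in\C$ and all $u$ in the domain of $\cM$,
\begin{equation}\label{eq:est}
|\im\mu|\,\|u\|\leq C\big(\|(\cM-\mu)u\|+\|H^{-1/2}u\|\big).
\end{equation}
The non-real spectrum of $\cM$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{lem}

\begin{proof}
We use the Weyl quantization $\op$ and the classes $\Gamma^m$ of symbols with $|\partial^{\alpha}a(Y)|\leq C_{\alpha}(1+|Y|)^{m-|\alpha|}$ (see \cite[Chapter IV]{S}). All bounds below are uniform in $M$. By \eqref{eq:diag} the eigenvalues of $M^0(Y)$ are $0,\pm|Y|$. So for $Y\neq0$ the matrix $M(Y)$ has three distinct real eigenvalues, and its spectral projections $\Pi_j(Y)$ are smooth and homogeneous of degree $0$. Using a cutoff near $Y=0$, choose a Hermitian $S\in\Gamma^0$ with $S\geq I/3$ and $S=\sum\Pi_j^*\Pi_j$ for $|Y|\geq1$. Then $SM=M^*S$ for $|Y|\geq1$.

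Let $\tilde S$ be the convolution of $S$ with the Gaussian $e^{-|Y|^2}$, normalized to have integral $1$. Then $\op(\tilde S)$ is the anti-Wick quantization of $S$, so that $\op(\tilde S)\geq1/3$. By Taylor's formula $\tilde S-S\in\Gamma^{-2}$. Consequently
\[
K=\op(\tilde S)\cM-\cM^*\op(\tilde S)
\]
has symbol in $\Gamma^{-1}$, and $\|Ku\|\leq C\|H^{-1/2}u\|$. For $u\in\cS$ we have
\[
2i\,\im\big(\op(\tilde S)(\cM-\mu)u,u\big)=(Ku,u)-2i\,(\im\mu)\,(\op(\tilde S)u,u),
\]
which proves \eqref{eq:est}. The same estimate holds for $\cM^*$. Therefore $\cM-\mu$ is a Fredholm operator for $\im\mu\neq0$ and is invertible for large $|\im\mu|$. The analytic Fredholm theorem gives the last assertion.
\end{proof}

\begin{prop}\label{pro:spec}
For $M$ as above sufficiently close to $M^0$, there exist $\mu$ with $\im\mu>0$ and $0\neq\psi\in\cS$ such that $\cM\psi=\mu\psi$. Moreover, for every polynomial $g(s)$ with coefficients in $\cS$ the equation
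\begin{equation}\label{eq:ode}
(D_s-\cM)(e^{i\mu s}v(s))=e^{i\mu s}g(s)
\end{equation}
has a solution $v(s)$ which is a polynomial with coefficients in $\cS$.
\end{prop}

\begin{proof}
First consider $\cM^0=M^0(y,D_y)$, and write $b_j$, $c_j$ for the operators in its first row and first column. One has $[b_1,b_2]=-ik$ and
\[
b_1c_1+b_2c_2=b_1b_1^*+b_2b_2^*+[b_1,b_2]=H-ik.
\]
Let $\phi=e^{-|y|^2/2}$, so that $H\phi=k\phi$, and choose $\mu_0$ with $\mu_0^2=k(1-i)$, $\im\mu_0>0$. Then $\psi_0={}^t(\mu_0\phi,c_1\phi,c_2\phi)$ satisfies $\cM^0\psi_0=\mu_0\psi_0$.

Take a closed disc $\Delta\subset\{\im\mu>0\}$ centered at $\mu_0$ with no eigenvalue of $\cM^0$ on $\partial\Delta$. Suppose that $M_j\to M^0$ and that $\cM_j$ has no eigenvalue in $\Delta$. Then its resolvent is holomorphic near $\Delta$. Since $(\cM_j-\mu_0)\psi_0\to0$, the norm of the resolvent at $\mu_0$ tends to infinity. By the maximum principle there are $\mu_j\in\partial\Delta$ and unit vectors $u_j$ with $(\cM_j-\mu_j)u_j\to0$. We may assume that $\mu_j\to\mu'$ and that $u_j\to u$ weakly. Then $\cM^0u=\mu'u$, and $u\neq0$ by \eqref{eq:est} and the compactness of $H^{-1/2}$. This contradicts the choice of $\Delta$. Hence $\cM$ has an eigenvalue $\mu\in\Delta$ if $M$ is close to $M^0$.

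Integrating over a small circle around $\mu$, set
\[
\Pi=\frac1{2\pi i}\oint(\lambda-\cM)^{-1}d\lambda,\qquad R=\frac1{2\pi i}\oint(\cM-\lambda)^{-1}\frac{d\lambda}{\lambda-\mu}.
\]
Then $(\cM-\mu)R=I-\Pi$, $\Pi R=0$, and $\cM-\mu$ is nilpotent on the range of $\Pi$. We check that $\Pi$ and $R$ preserve $\cS$. Let $T_Y$ be the unitary phase space translations, normalized so that $T_Y\cM T_Y^{-1}=\cM+M(Y)$. A function $u\in L^2$ belongs to $\cS$ if and only if $Y\mapsto T_Yu$ is smooth near $0$ with values in $L^2$. If $u\in\cS$, then
\[
T_Y(\cM-\lambda)^{-1}u=(\cM+M(Y)-\lambda)^{-1}T_Yu
\]
is smooth near $Y=0$, uniformly for $\lambda$ on the circle, because the matrix $M(Y)$ is a bounded operator. Thus $\Pi u,Ru\in\cS$. Since $\Pi$ has finite rank and $\cS$ is dense, the range of $\Pi$ lies in $\cS$, and it contains an eigenfunction $\psi$. Finally, with $D_s^{-1}=i\int_0^s$, the finite sums
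\[
v=\sum_{j\geq0}(\cM-\mu)^jD_s^{-j-1}\Pi g-\sum_{j\geq0}R^{j+1}D_s^jg
\]
give a solution of \eqref{eq:ode}.
\end{proof}

\section{Asymptotic solutions}

In this section $P=L-B$ is any first order system with smooth coefficients near $z=0$. We put the classical duality argument for non-solvability (compare \cite{IP}, \cite[Section 26.4]{H1}) in a form which covers both of our theorems.

Let $\cW$ be the algebra of differential operators in $(s,y)\in\R\times\R^n$ with polynomial matrix coefficients. By a {\it scaling} we mean a family $\cU_{\ep}$, $0<\ep\leq1$, of linear bijections of $C^{\infty}(\R;\cS(\R^n))$, taking functions of $(s,y)$ to functions of $z=(t,x)$ and acting componentwise on vectors, with the following properties.

\begin{itemize}
\item[(a)] There is $a>0$ such that $\|(\cU_{\ep}v)(\ep^as,\cdot)\|_{L^2}=\|v(s,\cdot)\|_{L^2}$ for all $s$.
\item[(b)] For each coordinate $z_j$, the operators $\cU_{\ep}^{-1}z_j\cU_{\ep}$ and $\cU_{\ep}^{-1}D_{z_j}\cU_{\ep}$ are Laurent polynomials in $\ep$ with coefficients in $\cW$, and the first one contains only positive powers of $\ep$.
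\end{itemize}

Let $T_{\ep}$, $T'_{\ep}$ be diagonal matrices whose diagonal entries are integer powers of $\ep$. Replacing the coefficients of $P$ by their Taylor series at $0$, we obtain a formal Laurent series
\begin{equation}\label{eq:series}
T'_{\ep}\,\cU_{\ep}^{-1}P\,\cU_{\ep}T_{\ep}\sim\sum_j\ep^jQ_j,\qquad Q_j\in\cW.
\end{equation}
By (b) only finitely many Taylor coefficients contribute to each $Q_j$.

\begin{prop}\label{pro:crit}
Let $\im\mu>0$ and let $\cS_0\subset\cS(\R^n)$ be a subspace invariant under all $y_j$ and $D_{y_j}$. Denote by $\cE$ the space of functions $e^{i\mu s}v(s)$, where $v$ is a polynomial with coefficients in $\cS_0^N$. Assume that $Q_j=0$ for $j<0$, that $Q_0\cE=\cE$, and that $Q_0(e^{i\mu s}\psi)=0$ for some $0\neq\psi\in\cS_0^N$. Then the Cauchy problem for the adjoint $P^*$ is not solvable at $0$.
\end{prop}

\begin{proof}
We may assume that $A_j,B\in C_0^{\infty}(\R^{1+n})$. Put
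\[
|v|_m=\max_{|\beta|\leq m}\ \sup_{t\geq0,\ x\in\R^n}|D_z^{\beta}v|,\qquad\omega_j=\{|z|<1/j\}.
\]
Suppose that the problem is solvable. A distribution $u$ of order $m$ supported in a closed half-ball in $t\geq0$ satisfies $|(u,v)|\leq C|v|_m$ (\cite[Theorem 2.3.10]{H1}). So for each $f$ in the Fr\'echet space of smooth functions vanishing for $t\leq0$ there is $j$ such that
\[
|(f,v)|\leq j\,|Pv|_j,\qquad v\in C_0^{\infty}(\omega_j).
\]
For fixed $j$ these $f$ form a closed, convex and symmetric set. By Baire's theorem one of these sets is a neighborhood of $0$. Hence there are $C$ and $m$ such that
\begin{equation}\label{eq:apriori}
|(f,v)|\leq C|f|_m|Pv|_m
\end{equation}
for all $v\in C_0^{\infty}(\omega_m)$ and all $f\in C_0^{\infty}$ vanishing for $t\leq0$.

Since $\cE$ is invariant under $\cW$, we can start from $v_0=e^{i\mu s}\psi$ and find successively $v_j\in\cE$ with $Q_0v_j=-\sum_{l=1}^jQ_lv_{j-l}$. Set
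\[
u_{\ep}=\cU_{\ep}T_{\ep}\sum_{j=0}^J\ep^jv_j.
\]
Choose $\nu\geq1$ so that no power of $\ep$ below $-\nu$ occurs in $\cU_{\ep}^{-1}D_{z_j}\cU_{\ep}$, in $T_{\ep}^{\pm1}$ or in $(T_{\ep}')^{\pm1}$. Every element of $\cE$ is bounded in $L^2(\R^n)$ for $s\geq0$, because $\im\mu>0$. So (a), (b) and Sobolev's inequality in $x$ give
\begin{equation}\label{eq:U}
|z^{\alpha}\cU_{\ep}v|_l\leq C_{v,\alpha,l}\,\ep^{|\alpha|-\nu(l+n)},\qquad v\in\cE.
\end{equation}
With $\kappa=\nu(m+n+2)$, which does not depend on $J$, it follows that
\begin{equation}\label{eq:u}
|z^{\alpha}u_{\ep}|_{m+1}\leq C_{J,\alpha}\,\ep^{|\alpha|-\kappa}.
\end{equation}

Let $P_K$ be obtained from $P$ by keeping the Taylor terms of degree less than $K$. Take $K>J$ so large that $P_K$ produces the same $Q_j$ as $P$ for $j\leq J$. Then $P_Ku_{\ep}=\ep^{J+1}(T_{\ep}')^{-1}\cU_{\ep}g_{\ep}$, where $g_{\ep}$ is a polynomial in $\ep$ with coefficients in $\cE$. The coefficients of $P-P_K$ are sums of terms $z^{\alpha}r_{\alpha}(z)$, where $|\alpha|=K$ and $r_{\alpha}$ is bounded with all derivatives. Fix $\chi\in C_0^{\infty}(\omega_m)$ equal to $1$ near $0$. By \eqref{eq:u} we have $|(1-\chi)u_{\ep}|_{m+1}=\co(\ep^{\infty})$. Together with \eqref{eq:U} and \eqref{eq:u} this yields
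\[
|P(\chi u_{\ep})|_m\leq C_J\,\ep^{J-\kappa}.
\]

Now take $0\leq\vartheta\in C_0^{\infty}((0,1))$, $\vartheta\neq0$, and put $f_{\ep}=\vartheta(t/\ep^a)\chi u_{\ep}$. Then $|f_{\ep}|_m\leq C_J\ep^{-\kappa-am}$. By (a) and \eqref{eq:u} we have $\|\chi u_{\ep}(t,\cdot)\|_{L^2}\geq c\,\ep^{\nu}$ for $0\leq t\leq\ep^a$ and small $\ep$. Inserting $f_{\ep}$ and $\chi u_{\ep}$ in \eqref{eq:apriori}, we obtain
\[
\ep^{a+2\nu}\leq C_J\,\ep^{J-2\kappa-am}.
\]
For large $J$ this is false as $\ep\to0$.
\end{proof}

\section{Stable ill-posedness}

Write $L^{\dagger}=D_t-\sum A_j^*D_{x_j}$. The map $L\mapsto L^{\dagger}$ is an isometry of $\cH$, and $(L-B)^*$ runs through all operators with principal part $L^{\dagger}$ when $B$ varies. In view of Proposition \ref{pro:crit} we work with model operators $L^0$, and the systems in the theorems will be $(L^0)^{\dagger}$.

The first model is
\begin{equation}\label{eq:model}
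L^0(z,\zeta)=\diag\big(\ell^0,\ (\tau+\xi_n)I_{N-3}\big),\qquad\ell^0=\tau I-w^0E-M^0(q^0,p^0),
\end{equation}
where the second block is absent if $N=3$. We use two choices, in which $1\leq j\leq k$:
\[
\begin{array}{lllll}
{\rm(I)}&n\geq k+1,&p_j^0=\xi_j,&q_j^0=x_j\xi_n,&w^0=(x_n-t^2)\xi_n,\\[3pt]
{\rm(II)}&n\geq2k+3,&p_j^0=\xi_j,&q_j^0=\xi_{k+j}+x_j\xi_n,&w^0=\xi_{2k+1}+t\xi_{2k+2}.
\end{array}
\]
The Poisson bracket is normalized by $\{\tau,t\}=\{\xi_j,x_j\}=1$.

\begin{lem}\label{lem:point}
Let $L\in\cH$ and $\|L-L^0\|_1\leq\delta$ with $\delta$ sufficiently small. Then there is a point $\rho=(z_0,\zeta_0)$ such that, after conjugation of $L$ by a constant matrix, $L(\rho)=\diag(0,\ell'_0)$ with an invertible block $\ell'_0$ of size $N-3$, and the upper left $3\times3$ block of $dL(\rho)$ is
\begin{equation}\label{eq:loc}
\sigma I-w\tilde E-M(q,p).
\end{equation}
Here $\tilde E\in M_3$, the linear map $M$ has hyperbolic range, and $M-M^0=\co(\delta)$. Further $\sigma,w,q_j,p_j$ are real linear forms on $\R^{2+2n}$ such that $w\neq0$, the forms $\sigma-\tau,w,q_j,p_j$ do not depend on $\tau$, $\{p_i,q_j\}=\delta_{ij}$, and all their other brackets vanish. In case {\rm(I)} one has $z_0=\co(\delta)$. In case {\rm(II)} the point $z_0\in\Omega$ can be prescribed arbitrarily.
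\end{lem}

\begin{proof}
For $X=\sigma I-wE-M^0(q,p)\in W_0$ and $\theta\in\R$ define a point $\iota(X,\theta)=(z,\zeta)$ by $\tau=\sigma$, $\xi_j=p_j$ for $j\leq k$, $\xi_n=1$ and
\[
\begin{array}{ll}
{\rm(I)}&t=\theta,\quad x_j=q_j,\quad x_n=w+\theta^2,\\[3pt]
{\rm(II)}&z=z_0,\quad\xi_{k+j}=q_j-x_j,\quad\xi_{2k+1}=w-t\theta,\quad\xi_{2k+2}=\theta,
\end{array}
\]
the remaining coordinates being $0$. Then $\ell^0(\iota(X,\theta))=X$. We restrict $\iota$ to $|X|,|\theta|\leq r_0$, where $r_0$ is so small that $z\in\Omega$ and $|X|,|\sigma|\leq1/4$. Since $\Omega$ is bounded, all estimates below are uniform in $z_0$.

Near the image of $\iota$ let $\Pi(z,\zeta)\in M_N$ be the spectral projection of $L(z,\zeta)$ for the eigenvalues of modulus less than $1/2$. It is smooth and locally independent of $\tau$, and it differs from $\Pi^0=\diag(I_3,0)$ by $\co(\delta)$ in $C^1$. With $G=\Pi\Pi^0+(I-\Pi)(I-\Pi^0)$ we have
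\[
G^{-1}LG=\diag(\ell,\ell').
\]
Here $\ell'$ is invertible, $\ell\in M_3$ has real eigenvalues, $\partial_{\tau}\ell=I$, and $\ell-\ell^0=\co(\delta)$ in $C^1$. By Lemma \ref{lem:max} we can apply Proposition \ref{pro:pers} to $F=\ell(\iota(\cdot,\theta))$. We obtain a continuous curve $\rho(\theta)=\iota(0,\theta)+\co(\delta)$ on which $\ell=0$. At a point $\rho$ of this curve the symbol $G(\rho)^{-1}LG(\rho)$ equals $\diag(0,\ell'(\rho))$. The upper left block of its differential is $d\ell(\rho)$, because a commutator with $\diag(0,\ell'(\rho))$ has zero upper left block.

The range of $d\ell(\rho)$ consists of limits of matrices $\alpha^{-1}\ell(\rho+\alpha Z)$, $\alpha\to0$, so it is hyperbolic. It contains the range of $dF(X_F)$, and by Lemma \ref{lem:span} it coincides with it. Therefore $d\ell(\rho)=\Lambda\circ\pi\,d\ell(\rho)$, where $\Lambda:W_0\to M_3$ is linear, $\Lambda={\rm id}+\co(\delta)$ and $\Lambda(I)=I$. Write
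\[
\pi\,d\ell(\rho)=\sigma I-wE-M^0(q,p),
\]
where now $\sigma,w,q_j,p_j$ are linear forms depending continuously on $\theta$. Since $\partial_{\tau}\ell=I$, the forms $\sigma-\tau,w,q_j,p_j$ do not depend on $\tau$. Up to $\co(\delta)$, the forms $\sigma,w,q_j,p_j$ are the differentials of $\tau,w^0,q_j^0,p_j^0$ at $\iota(0,\theta)$. Hence
\begin{equation}\label{eq:br}
\{p_i,q_j\}=\delta_{ij}+\co(\delta),\qquad\{\sigma,w\}=c_0\theta+\co(\delta),
\end{equation}
with $c_0=-2$ in case (I) and $c_0=1$ in case (II), while all other brackets are $\co(\delta)$.

Subtract from $\sigma$ and $w$ the unique linear combinations of $q_j,p_j$ which make their brackets with all $q_j,p_j$ vanish. These combinations are $\co(\delta)$ and continuous in $\theta$. So the new bracket $\{\sigma,w\}$ is continuous in $\theta$ and still satisfies \eqref{eq:br}. It changes sign on $[-r_0,r_0]$, hence it vanishes at some $\theta=\co(\delta)$. Fix this $\theta$, and by a linear change ${\rm id}+\co(\delta)$ of $(q,p)$ make these forms satisfy the canonical relations exactly. Then $d\ell(\rho)$ has the form \eqref{eq:loc} with $\tilde E=\Lambda(E)$ and $M=M^0+\co(\delta)$. The range of $M$ lies in $\Lambda(W_0)$ and so it is hyperbolic.
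\end{proof}

\begin{thm}\label{thm:1}
Let $N\geq3$, and let $k=1$ if $\K=\R$, $k=2$ if $\K=\C$.

{\rm(i)} For $n\geq k+1$ there exist $L_*\in\cH$ and $\delta>0$ with the following property. For every $L\in\cH$ with $\|L-L_*\|_1<\delta$ there is $z_0\in\Omega$ such that, for every smooth $B$, the Cauchy problem for $L-B$ is not solvable at $z_0$.

{\rm(ii)} For $n\geq2k+3$ one can choose $L_*$ and $\delta$ so that this holds at every $z_0\in\Omega$.

In both cases $L_*$ has polynomial coefficients and its symbol is uniformly diagonalizable.
\end{thm}

\begin{proof}
Take $L_*=(L^0)^{\dagger}$, where $L^0$ is given by \eqref{eq:model} with the choice (I) for (i) and (II) for (ii). It is uniformly diagonalizable by \eqref{eq:diag}. Let $L$ and $\rho$ be as in Lemma \ref{lem:point} and let $P=L-B$. We must show that the Cauchy problem for $P^*$ is not solvable at $z_0$. After a translation we may assume $z_0=0$.

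Conjugate $P$ by $e^{iz\cdot\zeta_0/h^2}$, put $z=h(s,y)$ and multiply by $h$. Taylor expansion gives
\begin{equation}\label{eq:exp}
h^{-1}\diag(0,\ell'_0)+dL(\rho)(s,y,D_s,D_y)+\sum_{j\geq1}h^jR_j,
\end{equation}
where $R_j\in\cW$ has degree at most $j+1$ in $(s,y,D_y)$.

We identify the linear forms in \eqref{eq:loc} with the corresponding operators. Thus $\sigma=D_s+\alpha s+\lambda(y,D_y)$ with $\alpha\in\R$ and a real linear form $\lambda$. The unitary operators
\[
U(s)=\exp\big(-i\alpha s^2/2-is\lambda(y,D_y)\big)
\]
satisfy $U^{-1}\sigma U=D_s$. Conjugation by $U$ takes $w,q_j,p_j$ to linear forms in $(s,y,D_y)$ with the same brackets. They commute with $D_s$, so they do not depend on $s$. By the linear Darboux theorem and \cite[Theorem 18.5.9]{H1} there is a unitary metaplectic operator $U_1$, an automorphism of $\cS(\R^n)$, such that a further conjugation by $U_1$ turns them into
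\[
w=y_n,\qquad q_j=y_j,\qquad p_j=D_{y_j},\qquad1\leq j\leq k.
\]
Finally let $(U_{2,\ep}v)(y)=\ep^{-1/2}v(y_1,\ldots,y_{n-1},y_n/\ep)$. Conjugation by $U_{2,\ep}$ replaces $y_n$, $D_{y_n}$ by $\ep y_n$, $\ep^{-1}D_{y_n}$. Put $h=\ep^4$ and
\[
(\cU_{\ep}v)(z)=h^{-n/2}e^{iz\cdot\zeta_0/h^2}\big(U(s)U_1U_{2,\ep}v(s,\cdot)\big)(y),\qquad(s,y)=z/h.
\]
Conjugation by $UU_1U_{2,\ep}$ takes each of $s,y_j,D_s,D_{y_j}$ to a linear form involving only the powers $\ep^{-1},1,\ep$. Hence $\cU_{\ep}$ is a scaling with $a=4$.

Under this conjugation the term $h^jR_j$ in \eqref{eq:exp} becomes $\co(\ep^{3j-1})$. The second term becomes $\co(\ep^{-1})$, and its upper left block is exactly
\[
D_s-\cM-\ep y_n\tilde E,
\]
where $\cM$ is the operator of Section 3 acting in $y_1,\ldots,y_k$. Choose $T_{\ep}=\diag(I_3,\ep^2I_{N-3})$ and $T'_{\ep}=hT_{\ep}$. Then the series \eqref{eq:series} contains no negative powers of $\ep$, and
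\[
Q_0=\diag(D_s-\cM,\ \ell'_0).
\]
This operator does not depend on $B$. Let $\cS_0$ be the algebraic tensor product $\cS(\R^k)\otimes\cS(\R^{n-k})$. By Proposition \ref{pro:spec} all assumptions of Proposition \ref{pro:crit} are satisfied, and the theorem follows.
\end{proof}

Example \ref{exa:1} is $L_*$ in case (I) with $k=1$, $N=3$, $n=2$. Our second model has constant coefficients and is built on the space $V_N$. Note that $\dim V_N\leq N^2$, and that $\dim V_4=8$ if $\K=\R$, which is the case of Example \ref{exa:2}.

\begin{thm}\label{thm:2}
Let $N\geq4$, $r=\lceil N/3\rceil$ and $n\geq\dim V_N-1$. There exist $L_*\in\cH$ with constant coefficients, a constant matrix $B_*$ and $\delta>0$ such that every $L\in\cH$ with $\|L-L_*\|_0<\delta$ has the following properties.

{\rm(i)} For every $z\in\Omega$ there is $\xi$ such that $A(z,\xi)$ has a Jordan block of size $r$.

{\rm(ii)} Let $L$ and $B$ have constant coefficients, $|B-B_*|<\delta$, and let $\gamma>r/(r-1)$. Then for some $u_0$ in the Gevrey class of order $\gamma$ the problem $(L-B)u=0$, $u(0,\cdot)=u_0$ has no $C^1$ solution in any strip $[0,T)\times\R^n$.

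{\rm(iii)} If $N\geq7$, there is a smooth $B$ such that the Cauchy problem for $L-B$ is solvable at no point of $\Omega$.
\end{thm}

\begin{proof}
Choose constant matrices $A_j^0$ which together with $I$ span $V_N$, and let $L^0=D_t-\sum A_j^0D_{x_j}$. Denote by $e_j$ the first basis vector of the $j$-th block and put
\[
\cN=\sum_{j=1}^{r-1}e_j\,{}^te_{j+1},\qquad B^0=i\,e_r\,{}^te_1.
\]
The matrix $\cN$ has a Jordan block of size $r$, and $\cN+B^0$ has the eigenvalue $\mu=e^{i\pi/(2r)}$, with $\im\mu>0$. We take $L_*=(L^0)^{\dagger}$, $B_*=(B^0)^*$. As before, we consider $L\in\cH$ close to $L^0$ and prove the assertions for the adjoints.

By Lemma \ref{lem:span} the hyperbolic space $V(z)=\{L(z,\zeta):\zeta\in\R^{1+n}\}$ has the dimension of $V_N$ and is close to it. Proposition \ref{pro:rigid} gives for each $z$ a matrix $g_z$ close to $I$. To get a smooth choice, fix $\zeta_1$ with $L^0(\zeta_1)=\diag(I,2I,\ldots,rI)$. Let $\Pi_j(z)$ and $\Pi_j^0$ be the spectral projections of $L(z,\zeta_1)$ and $L^0(\zeta_1)$ for the eigenvalues near $j$, and set $g(z)=\sum\Pi_j(z)\Pi_j^0$. Both $g_z$ and $g(z)$ map the span of the first $j$ blocks onto the range of $\Pi_1(z)+\cdots+\Pi_j(z)$. So $g_z^{-1}g(z)$ is block upper triangular, and the smooth matrix $g(z)$, which is close to $I$, can be used in place of $g_z$. Thus $\hat L(z,\zeta)=g(z)^{-1}L(z,\zeta)g(z)$ is block upper triangular, and for every $z_0$ there is $\zeta_0=(\tau_0,\xi_0)$ with
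\[
\hat L(z_0,\zeta_0)=-\cN.
\]
This proves (i).

Let $T_{\ep}=\diag(\ep^2I,\ep^4I,\ldots,\ep^{2r}I)$ and $T'_{\ep}=\ep^{2r-2}T_{\ep}^{-1}$. The map $X\mapsto T'_{\ep}XT_{\ep}$ multiplies the block $(j,l)$ by $\ep^{2(r-1+l-j)}$. For constant $L$ and $B$, and $\lambda=\ep^{-2r}\to\infty$, it follows that
\[
T'_{\ep}\,g^{-1}\big(\lambda A(\xi_0)+B-\lambda\tau_0\big)g\,T_{\ep}\longrightarrow\cN+B',
\]
where $B'$ is the block $(r,1)$ of $g^{-1}Bg$. If $B$ is close to $B^0$, the limit has an eigenvalue close to $\mu$. Hence for large integers $\lambda$ the matrix $(\lambda A(\xi_0)+B)^*$ has a unit eigenvector $\phi_{\lambda}$ with an eigenvalue $\tau_{\lambda}$ such that $\im\tau_{\lambda}\leq-c\lambda^{1-1/r}$, $c>0$. The function
\[
u_0(x)=\sum_{\lambda}e^{-\lambda^{1/\gamma}}e^{i\lambda x\cdot\xi_0}\phi_{\lambda}
\]
belongs to the Gevrey class of order $\gamma$. A solution of $(L-B)^*u=0$ in a strip with these data is unique by Holmgren's theorem. So it is a function of $t$ and $x\cdot\xi_0$, periodic in the latter variable. Its Fourier coefficients $e^{-\lambda^{1/\gamma}+it\tau_{\lambda}}\phi_{\lambda}$ are unbounded for every $t>0$, since $1/\gamma<1-1/r$. This proves (ii).

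For (iii) choose $B$ so that $P=g^{-1}(L-B)g$ equals $\hat L(z,D_z)-B^0$. Let $z_0\in\Omega$ be arbitrary and translate it to $0$. We use the scaling
\[
(\cU_{\ep}v)(z)=\ep^{-rn/2}e^{iz\cdot\zeta_0/\ep^{2r}}v(t/\ep^{2r-2},x/\ep^r).
\]
Then
\[
\cU_{\ep}^{-1}P\,\cU_{\ep}\sim\ep^{2-2r}D_s-\ep^{-2r}\cN-B^0+R_{\ep},
\]
where the series $R_{\ep}$ is block upper triangular and $\co(\ep^{-r})$. Thus $T'_{\ep}R_{\ep}T_{\ep}=\co(\ep^{r-2})$. Since $r\geq3$, the series \eqref{eq:series} begins with $Q_0=D_s-\cN-B^0$. This ordinary differential operator with constant coefficients satisfies the assumptions of Proposition \ref{pro:crit} with $\cS_0=\cS(\R^n)$ and the above $\mu$. So the Cauchy problem for $P^*$, and hence for $(L-B)^*$, is not solvable at $z_0$.
\end{proof}

The two theorems answer the question raised in the Introduction.

\begin{cor}
Let $N\geq3$, and let $n\geq2$ if $\K=\R$, $n\geq3$ if $\K=\C$. Then the systems $L\in\cH$ whose Cauchy problem is $C^{\infty}$ well posed in $\Omega$ for at least one lower order term are not dense in $\cH$ in the $C^m$ topology, for any $1\leq m\leq\infty$. In particular, strongly hyperbolic systems are not dense. Moreover, for every $\gamma>1$ there are $N$ and $n$ such that the operators $L-B$ which are well posed in the Gevrey class of order $\gamma$ are not dense among the constant coefficient operators with $L\in\cH$.
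\end{cor}

\end{document}
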